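# The Axler–Chang–Sarason–Volberg theorem on the polydisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ and arbitrary bounded symbols $f,g$, we determine when $T_fT_g-T_{fg}$ is compact on the Hardy space of the polydisc $\mathbb D^n$. This answers the main question of a 1997 paper of Gu and Zheng. The criterion consists of an analyticity condition on slices and a test on reproducing kernels. We bound the essential norm in terms of this test, with a logarithmic modulus that is optimal. We also show that the criterion fails for a difference of two semicommutators.

## 1. Introduction

Let $m$ be normalized Lebesgue measure on $\mathbb T^n$ and let $P_j$ be the Riesz projection in the variable $\zeta_j$. Put
$$Q_j=I-P_j,\qquad P=P_1\cdots P_n,\qquad Q=Q_1\cdots Q_n .$$
A function $u$ is *analytic in $\zeta_j$* if $Q_ju=0$. On $H^2=PL^2(\mathbb T^n)$ let $T_fx=P(fx)$, and write
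$$K_{f,g}=T_{fg}-T_fT_g\qquad(f,g\in L^\infty(\mathbb T^n)).$$
For $a\in\mathbb D$ let $k_a(\zeta)=\sqrt{1-|a|^2}/(1-\bar a\zeta)$ and $\varphi_a(\zeta)=(a-\zeta)/(1-\bar a\zeta)$. For $z\in\mathbb D^n$ let $k_z=\prod_jk_{z_j}(\zeta_j)$, and let $\varphi_z$ act coordinatewise. Define
$$\rho_u(z)=\|Q(uk_z)\|_2,\qquad \kappa(f,g)=\limsup_{z\to\partial\mathbb D^n}\rho_{\bar f}(z)\rho_g(z),$$
where $z\to\partial\mathbb D^n$ means $\max_j|z_j|\to1$.

### Previous results

For $n=1$, compactness of $K_{f,g}$ was characterized by Axler, Chang and Sarason [ACS] and Volberg [V]. In Zheng's formulation [Z], $K_{f,g}$ is compact if and only if $\kappa(f,g)=0$. Gu and Zheng [GZ2] extended the kernel test to finite sums of semicommutators.

For $n=2$, Gu and Zheng [GZ1] asked when $K_{f,g}$ is compact. They determined when it is zero and proved that it is zero if it has finite rank. They also obtained necessary conditions for compactness and constructed nonzero compact examples. Ding [D] treated zero and finite rank products for all $n$, and showed that pluriharmonic symbols give no nonzero compact semicommutators. See the introduction of [Ch] for a recent account. To my knowledge, no necessary and sufficient condition for general bounded symbols was known for any $n\ge2$.

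The one-variable proofs rest on stopping times and Carleson measures. In several variables, tests on rectangles do not control Carleson embeddings [Ca], and Nehari's theorem for the little Hankel operator $x\mapsto Q(ux)$ is an open problem [BP].

### New results

Consider the following slice condition.

**(S)** For all $i\ne j$ and almost every $t\in\mathbb T$, at least one of the functions $\bar f|_{\zeta_i=t}$ and $g|_{\zeta_i=t}$ is analytic in $\zeta_j$.

**Theorem A.** *Let $n\ge2$ and $f,g\in L^\infty(\mathbb T^n)$. Then $K_{f,g}$ is compact if and only if* (S) *holds and $\kappa(f,g)=0$.*

**Theorem B.** *Let $n\ge2$. If $\|f\|_\infty,\|g\|_\infty\le1$ and* (S) *holds, then with $\kappa=\kappa(f,g)$,*
$$2^{-n}\kappa\le\|K_{f,g}\|_e\le\frac{C_n}{\log(e/\kappa)}.$$
*The right side is read as $0$ when $\kappa=0$. The upper bound is optimal: there is $c_n>0$ such that, for each $t\in(0,1]$, some such pair satisfies $\kappa\le t$ and $\|K_{f,g}\|_e\ge c_n/\log(e/t)$.*

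The logarithm is a several-variable phenomenon. For $n=1$ the essential norm is bounded by a power of $\kappa$, as follows from Lemma 4.2 below. The next result is a second contrast with one variable.

**Theorem C.** *There are $b,c\in L^\infty(\mathbb T^2)$ such that $K_{\bar b,b}-K_{\bar c,c}$ is not compact, although:*

1. *for $i=1,2$ and almost every $t$, the corresponding operator on $H^2(\mathbb T)$ formed from the slices at $\zeta_i=t$ is zero;*
2. *$\rho_c\equiv0$, and $\rho_b(z)\to0$ as $z\to\partial\mathbb D^2$.*

The new content is the sufficiency in Theorem A, the upper bound and its optimality in Theorem B, and Theorem C. Necessity is the easier half and builds on [Z, GZ1, D].

### Method

We follow the scheme that Wang, Zhao and Zheng [WZZ] use for dual truncated Toeplitz operators. One splits the operator into products of Hankel operators and applies the Möbius defect $X\mapsto X-T_{\varphi_a}^*XT_{\varphi_a}$ of [Z]. This produces rank-one operators, from which one reads off a local alternative for the two symbols.

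In [WZZ], the way back from the local alternative to compactness is a one-variable theorem of Guo and Zheng [GuoZ]. We need a substitute, and by Theorem C it must use the special form of (S). We show that, where $\rho_g$ is small, anti-analytic differentiation of $gx$ almost commutes with one-variable analytic multipliers. We then use outer multipliers adapted to (S), as in Carleman's quenching argument. Our Green's formula estimates are in the tradition of Uchiyama's lemma; compare [PTW, T].

Throughout, $F=\bar f$ and $K=K_{f,g}$, so that
$$\langle Kx,y\rangle=\langle(I-P)(gx),Fy\rangle\qquad(x,y\in H^2).\tag{1.1}$$
Constants $C$ depend only on $n$.

## 2. Preliminaries

In this section $n\ge1$. Write $dm_z=|k_z|^2dm$, and let $\mathcal Pu(z)=\int u\,dm_z$ be the Poisson extension.

Since $I-Q=\sum_jP_jQ_1\cdots Q_{j-1}$, the space $\ker Q$ consists of the sums $e_1+\dots+e_n$ with $e_j$ analytic in $\zeta_j$. It is invariant under multiplication by $H^\infty$ and under composition with $\varphi_z$. As $k_z^{\pm1}\in H^\infty$, we get
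$$\rho_u(z)=\operatorname{dist}_{L^2(m_z)}(u,\ker Q).\tag{2.1}$$
Consequently, for $h\in H^\infty$,
$$\rho_u\le\|u\|_\infty,\qquad\rho_{hu}\le\|h\|_\infty\rho_u,\qquad\rho_{u\circ\varphi_z}=\rho_u\circ\varphi_z.\tag{2.2}$$

In one variable, put
$$Du=\bar\partial\,\mathcal Pu,\qquad d\nu=\frac1\pi\log\frac1{|z|^2}\,dA,$$
where $dA$ is area measure. In $n$ variables, put $\mathbf D=D\otimes\dots\otimes D$. Checking on monomials gives the Littlewood–Paley identity
$$\langle Qu,v\rangle=\int_{\mathbb D^n}\mathbf Du\;\overline{\mathbf Dv}\,d\nu^n.\tag{2.3}$$
Likewise $\int|h'|^2d\nu\le\|h\|_2^2$ for $h\in H^2(\mathbb T)$.

**Lemma 2.1.** *Let $\|u\|_\infty\le1$.*

(a) *For each $z\in\mathbb D^n$ we can write $u=u_z+e_1+\dots+e_n$, where $e_j\in L^4$ is analytic in $\zeta_j$ and $\|u_z\|_{L^4(m_z)}\le C\rho_u(z)^{1/3}$.*

(b) *The function $\rho_u^2$ is smooth and superharmonic in each variable. If $n=1$, then $-\partial\bar\partial\rho_u^2=|Du|^2$.*

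*Proof.* (a) Let $v=Q(u\circ\varphi_z)$ and $u_z=v\circ\varphi_z$. Then $\|v\|_2=\rho_u(z)$ by (2.2), and $\|v\|_8\le C$ by the M. Riesz theorem. Hölder's inequality gives
$$\|u_z\|_{L^4(m_z)}=\|v\|_4\le\|v\|_2^{1/3}\|v\|_8^{2/3}.$$
The $e_j$ come from the formula for $I-Q$.

(b) For $n=1$ we have $Q(uk_z)=(Qu-\mathcal PQu(z))k_z$, so
$$\rho_u^2=\mathcal P|Qu|^2-|\mathcal PQu|^2 .$$
The first term is harmonic and $\mathcal PQu$ is antiholomorphic, which proves the claim. The formula also holds for Hilbert space valued $u\in L^2$. For general $n$, apply it to $\big(\prod_{i\ne j}Q_i\big)\big(u\prod_{i\ne j}k_{z_i}\big)$, viewed as an $L^2(\mathbb T^{n-1})$-valued function of $\zeta_j$. ∎

**Lemma 2.2** (Uchiyama, Carleson). *Let $\psi$ be smooth and superharmonic on $\mathbb D$, with $0\le\psi\le2$. Then for $1<p<\infty$,*
$$\int(\mathcal P|u|)^p\,(-\partial\bar\partial\psi)\,d\nu\le C_p\|u\|_p^p .$$

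*Proof.* For holomorphic $h$ we have $\partial\bar\partial(e^{-\psi}|h|^2)\ge e^{-\psi}|h|^2(-\partial\bar\partial\psi)$. Green's formula then gives $\int|h|^2(-\partial\bar\partial\psi)\,d\nu\le e^2\|h\|_2^2$. So the measure is a Carleson measure with an absolute constant, and Carleson's embedding theorem for Poisson integrals [Ga, Chapters I–II] gives the assertion. ∎

## 3. The Möbius defect and necessity

For an operator $X$ on $H^2$, let $\Delta_{j,a}X=X-T_\varphi^*XT_\varphi$ with $\varphi=\varphi_a(\zeta_j)$. These maps commute and have norm at most $2$.

For an operator $Y$ on $L^2$, write $[Y]=PM_fYM_g|_{H^2}$. Then $K=[I-P]$ and $T_\varphi^*[Y]T_\varphi=[\bar\varphi Y\varphi]$. The operator $R_{j,a}=\bar\varphi P_j\varphi-P_j$ acts in the variable $\zeta_j$ as the rank-one projection onto $\bar\varphi_ak_a=-\overline{\zeta k_a}$. Hence, for all $n\geq1$,
$$\Delta_{j,a}K=\Big[R_{j,a}\prod_{i\ne j}P_i\Big],\qquad
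\Delta_{1,z_1}\cdots\Delta_{n,z_n}K=(-1)^{n+1}[R_{1,z_1}\cdots R_{n,z_n}].\tag{3.1}$$

**Proposition 3.1.** $\kappa(f,g)\le2^n\|K\|_e$.

*Proof.* The antiunitary map $Vu=\overline{\zeta_1\cdots\zeta_nu}$ satisfies $PV=VQ$. So the last operator in (3.1) is, up to sign, the rank-one operator $VQ(Fk_z)\otimes VQ(gk_z)$. Its norm is $\rho_F(z)\rho_g(z)$.

As $|a|\to1$, we have $\varphi_a-a\to0$ boundedly in measure, so $T_\varphi^*-\bar a\to0$ strongly. Thus $\|\Delta_{j,a}X\|\to0$ for rank-one $X$, and therefore for compact $X$. It follows that $\kappa(f,g)\le2^n\|K-X\|$ for every compact $X$. ∎

Fix $j$. For $k\ge1$, let $g_k,F_k\in L^\infty(\mathbb T^{n-1})$ be the coefficients of $\bar\zeta_j^{\,k}$ in $g$ and $F$. Taking $a=0$ in (3.1) gives
$$\big\langle(\Delta_{j,0}K)\zeta_j^{k-1}x,\ \zeta_j^{l-1}y\big\rangle=\langle T_{F_l}^*T_{g_k}x,y\rangle\qquad(x,y\in H^2(\mathbb T^{n-1})).\tag{3.2}$$
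Here $H^2(\mathbb T^0)=\mathbb C$. Part (b) of the next lemma is known [D]; we include a short proof.

**Lemma 3.2.** *Let $u,v\in L^\infty(\mathbb T^d)$, and let $u^t,v^t$ be their slices at $\zeta_i=t$.*

(a) *If $d\ge1$ and $T_u^*T_v$ is compact, then $T_{u^t}^*T_{v^t}=0$ for almost every $t$.*

(b) *If $T_u^*T_v=0$, then $u=0$ or $v=0$.*

*Proof.* (a) Let $x,y$ be analytic monomials in the other variables and let $k\in\mathbb Z$. Since $\bar\zeta_i^NP_i\zeta_i^N\to I$ strongly, compactness gives
$$0=\lim_{N\to\infty}\langle T_u^*T_v\zeta_i^{N+k}x,\zeta_i^Ny\rangle=\int t^k\langle T_{u^t}^*T_{v^t}x,y\rangle\,dm(t).$$
There are countably many pairs $x,y$, so (a) follows.

(b) Use induction on $d$, the case $d=0$ being trivial. By (a) with $i=1$ and the induction hypothesis, $u^t=0$ or $v^t=0$ for almost every $t$. Hence $\bar uv=0$ and $K_{\bar u,v}=0$. By (3.2) with $j=1$ and the induction hypothesis, $u_l=0$ or $v_k=0$ for every pair $k,l\ge1$. So one of the two functions, say $v$, is analytic in $\zeta_1$. If $u\ne0$, then $v^t=0$ for $t$ in a set of positive measure, and analyticity forces $v=0$. ∎

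**Necessity in Theorem A.** Let $K$ be compact. Then $\kappa(f,g)=0$ by Proposition 3.1. Fix $i\ne j$. By (3.2), every $T_{F_l}^*T_{g_k}$ is compact. By Lemma 3.2, for almost every $t$ and all $k,l\ge1$, we have $F_l^t=0$ or $g_k^t=0$. For such $t$, either all the $F_l^t$ vanish or all the $g_k^t$ vanish. This is (S). ∎

## 4. Commuting $D$ with analytic multipliers

Let $h\in H^2(\mathbb T)$ and $u\in L^2(\mathbb T)$, with at least one of them bounded. Define two functions on $\mathbb D$:
$$\Lambda_hu(z)=\int(h-h(z))\,u\,dm_z,\qquad\Gamma_hu(z)=D(hu)(z)-h(z)Du(z).$$
Thus $\Lambda_hu=\mathcal P(hu)-h\,\mathcal Pu$, and
$$\bar\partial\Lambda_hu=\Gamma_hu,\qquad\partial\bar\partial\Lambda_hu=-h'Du.$$

**Lemma 4.1.** (a) *Let $\omega$ be smooth on $\mathbb D$, with $\inf\omega>0$ and $\omega^2$ superharmonic. Then*
$$\int\frac{|\Gamma_hu|^2}{\omega}\,d\nu\le4\int\frac{|\Lambda_hu|\,|h'|\,|Du|}{\omega}\,d\nu .$$

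(b) *If $\|h\|_\infty\le1$ and $\delta>0$, then*
$$\int_{\{1-|h|^2\le\delta\}}|\Gamma_hu|^2\,d\nu\le60\,\delta\,\|Qu\|_2^2 .$$

*Proof.* Put $W=\Lambda_hu$. For any smooth $\omega$ with $\inf\omega>0$, put
$$B=|W|^2/\omega,\qquad \xi=\bar\partial W,\qquad \eta=W\bar\partial\omega/\omega .$$
Differentiate and discard the nonnegative term $|\partial W-W\partial\omega/\omega|^2/\omega$. This gives
$$\partial\bar\partial B\ge\frac{|\xi-\eta|^2}{\omega}+\frac{|W|^2}{\omega^2}(-\partial\bar\partial\omega)-\frac{2|W||h'||Du|}{\omega}.\tag{4.1}$$
Since $W(r\,\cdot)\to0$ in $L^2(\mathbb T)$ as $r\to1$, Green's formula yields
$$\frac1\pi\int_{|z|<r}\partial\bar\partial B\,\log\frac{r^2}{|z|^2}\,dA\le\int B(r\zeta)\,dm(\zeta)\longrightarrow0 .$$
By monotone convergence,
$$\partial\bar\partial B\ge X-Y\ \text{ with }X,Y\ge0\quad\Longrightarrow\quad\int X\,d\nu\le\int Y\,d\nu.\tag{4.2}$$
We also use the inequality $|\xi-\eta|^2+s|\eta|^2\ge\frac s{1+s}|\xi|^2$ for $s>0$.

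(a) The hypothesis gives $-\partial\bar\partial\omega\ge|\partial\omega|^2/\omega$. So the second term in (4.1) is at least $|\eta|^2/\omega$, and the first two terms total at least $|\xi|^2/(2\omega)$. Apply (4.2).

(b) Take $\psi=\delta+1-|h|^2$ and $\omega=\psi+\sqrt{\delta\psi}$. Then
$$-\partial\bar\partial\omega\ge|h'|^2+\tfrac14\delta^{1/2}\psi^{-3/2}|\partial\psi|^2 .$$
On $\Omega=\{1-|h|^2\le\delta\}$ we have $\delta\le\psi\le2\delta$, $\;2\delta\le\omega\le4\delta$ and $|\partial\omega|\le\frac32|\partial\psi|$. So on $\Omega$,
$$\tfrac14\delta^{1/2}\psi^{-3/2}|\partial\psi|^2\ge\frac{|\partial\psi|^2}{12\delta}\ge\frac{|\partial\omega|^2}{14\,\omega}.$$
Everywhere on $\mathbb D$,
$$\frac{|W|^2|h'|^2}{\omega^2}-\frac{2|W||h'||Du|}{\omega}\ge-|Du|^2 .$$
Hence (4.1) gives
$$\partial\bar\partial B\ge\chi_\Omega\frac{|\xi|^2}{15\,\omega}-|Du|^2\ge\chi_\Omega\frac{|\xi|^2}{60\,\delta}-|Du|^2 .$$
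Apply (4.2) and (2.3). ∎

**Lemma 4.2.** *Let $\|v\|_{L^\infty(\mathbb T)}\le1$, $h\in H^2(\mathbb T)$ and $0<\tau\le1$. Then*
$$\int|D(vh)|^2\,(\rho_v^2+\tau)^{-1/6}\,d\nu\le C\|h\|_2^2 .$$

*Proof.* Let $\sigma=\rho_v^2+\tau$ and $\omega=\sigma^{1/6}$. Write $D(vh)=h\,Dv+\Gamma_hv$.

By Lemma 2.1(b), $-\partial\bar\partial\sigma^{5/6}\ge\frac56|Dv|^2/\omega$. So Lemma 2.2 gives $\int|h\,Dv|^2\omega^{-1}d\nu\le C\|h\|_2^2$.

The functional $v\mapsto\Lambda_hv(z)$ annihilates analytic functions. By Lemma 2.1(a) and Hölder's inequality,
$$|\Lambda_hv(z)|=\Big|\int(h-h(z))\,v_z\,dm_z\Big|\le C\,\omega(z)\big(\mathcal P|h|^{4/3}(z)\big)^{3/4}.$$
Since $\omega^2=\sigma^{1/3}$ is superharmonic, Lemma 4.1(a) and Cauchy–Schwarz give
$$\int\frac{|\Gamma_hv|^2}{\omega}\,d\nu\le C\|h'\|_{L^2(\nu)}\Big(\int(\mathcal P|h|^{4/3})^{3/2}|Dv|^2\,d\nu\Big)^{1/2}.$$
This is at most $C\|h\|_2^2$, by Lemma 2.2 with $\psi=\sigma$ and $p=3/2$. ∎

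We now pass to $n\ge2$ variables. Let $\|h\|_\infty\le1$ and $d\mu_h=|h'|^2d\nu$. Lemma 2.2 applies to $\mu_h$, with $\psi=1-|h|^2$. Therefore the operators
$$D,\ \Gamma_h:L^2(\mathbb T)\to L^2(\nu),\qquad\Lambda_h:L^2(\mathbb T)\to L^2(\mu_h)\tag{4.3}$$
are bounded by an absolute constant. At each point of $\mathbb D$, each of them is integration against a bounded kernel. Their tensor products are thus defined pointwise and are bounded between the corresponding Hilbert spaces.

**Proposition 4.3.** *Let $\gamma=2^{1-n}/18$, $\;\|g\|_{L^\infty(\mathbb T^n)}\le1$ and $0<\tau\le1$. Let $h_1,\dots,h_{n-1}$ lie in the closed unit ball of $H^\infty(\mathbb T)$. Then for every analytic polynomial $x$,*
$$\int_{\mathbb D^n}\big|(\Gamma_{h_1}\otimes\dots\otimes\Gamma_{h_{n-1}}\otimes D)(gx)\big|^2(\rho_g^2+\tau)^{-\gamma}\,d\nu^n\le C\|x\|_2^2 .$$

*Proof.* Assume $\|x\|_2=1$ and put $w=\rho_g^2+\tau$. For $0\le k\le n-1$ define
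$$A_k=\Lambda_{h_1}\otimes\dots\otimes\Lambda_{h_k}\otimes\Gamma_{h_{k+1}}\otimes\dots\otimes\Gamma_{h_{n-1}}\otimes D,$$
$$\pi_k=\mu_{h_1}\times\dots\times\mu_{h_k}\times\nu^{n-k},\qquad I_k=\int|A_k(gx)|^2\,w^{-2^k\gamma}\,d\pi_k .$$
We must bound $I_0$.

*Step 1: $I_{k-1}\le CI_k^{1/2}$ for $1\le k\le n-1$.* Apply Lemma 4.1(a) in the variable $z_k$, with the other variables fixed and $\omega=w^{2^{k-1}\gamma}$. This is allowed by Lemma 2.1(b), because $2^k\gamma\le1$. Let $A_k'$ be $A_k$ with its $k$th factor replaced by $D$. Integrating in the other variables gives
$$I_{k-1}\le4\int|A_k(gx)|\,|h_k'(z_k)|\,w^{-2^{k-1}\gamma}\,|A_k'(gx)|\,d\pi_{k-1}\le4I_k^{1/2}\|A_k'(gx)\|_{L^2(\pi_{k-1})}.$$
The last norm is at most $C$ by (4.3).

*Step 2: $I_{n-1}\le C$.* Fix $z'=(z_1,\dots,z_{n-1})$ and set
$$a(\zeta')=\prod_{i<n}\big(h_i(\zeta_i)-h_i(z_i)\big),\qquad u(\zeta_n)=\int gxa\,dm_{z'},\qquad X(\zeta_n)=\|x(\cdot,\zeta_n)\|_{L^{4/3}(m_{z'})}.$$
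Then $A_{n-1}(gx)(z',\cdot)=Du$. Let $O$ be outer with $|O|=2^{n-1}(X+\|X\|_2)$, and put $v=u/O$. Both $O$ and $1/O$ are bounded, and $|v|\le1$.

Given $z=(z',z_n)$, insert the decomposition $g=g_z+\sum_j e_j$ of Lemma 2.1(a) into the definition of $v$.

- For $j<n$, the term $e_j$ contributes zero, because $e_jxa$ is analytic in $\zeta_j$ and its extension vanishes at $z_j$.
- The term $e_n$ contributes a function in $H^2(\mathbb T)$.
- By Hölder's inequality, $g_z$ contributes a function bounded pointwise by $\|g_z(\cdot,\zeta_n)\|_{L^4(m_{z'})}$.

So (2.1) gives
$$\rho_v(z_n)\le\|g_z\|_{L^4(m_z)}\le C\rho_g(z)^{1/3}.$$
Hence $\rho_v^2+\tau^{1/3}\le Cw(z',\cdot)^{1/3}$. Applying Lemma 4.2 to $u=vO$, we obtain
$$\int|Du|^2\,w(z',\cdot)^{-1/18}\,d\nu\le C\|X\|_2^2=C\int_{\mathbb T}\Big(\int|x|^{4/3}dm_{z'}\Big)^{3/2}dm(\zeta_n).$$
Integrate against $\mu_{h_1}\times\dots\times\mu_{h_{n-1}}$ and use Lemma 2.2 with $p=3/2$ in each of these variables. Since $2^{n-1}\gamma=1/18$, this gives $I_{n-1}\le C$. ∎

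## 5. Sufficiency and the upper bound

Assume that $n\ge2$, that $\|F\|_\infty,\|g\|_\infty\le1$, and that (S) holds. For $i\ne j$, let $E_{ij}\subset\mathbb T$ be the set of $t$ for which $g|_{\zeta_i=t}$ is not analytic in $\zeta_j$. By (S), for all $x,y\in H^2$,
$$Q_j(gx)=0\ \text{ on }\{\zeta_i\notin E_{ij}\},\qquad Q_j(Fy)=0\ \text{ on }\{\zeta_i\in E_{ij}\}.\tag{5.1}$$

In (1.1), expand $I-P=\sum_{A\ne\emptyset}(-1)^{|A|+1}Q_A$, where $Q_A=\prod_{j\in A}Q_j$. If $A$ is a proper subset of $\{1,\dots,n\}$, choose $j\in A$ and $i\notin A$. By (5.1), $Q_A(gx)$ and $Q_A(Fy)$ have disjoint supports, so this term vanishes. Therefore
$$(-1)^{n+1}\langle Kx,y\rangle=\langle Q(gx),Fy\rangle=\int_{\mathbb D^n}\mathbf D(gx)\,\overline{\mathbf D(Fy)}\,d\nu^n.\tag{5.2}$$

We split $\mathbb D^n$ according to the harmonic measures of the sets $E_{ij}$. Put
$$\alpha_{ij}=\mathcal P\chi_{\mathbb T\setminus E_{ij}},\qquad\alpha(z)=\max_j\,\min_{i\ne j}\,\alpha_{ij}(z_i).$$
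Write $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega,\nu^n)$. In the next two lemmas, $x,y$ are analytic polynomials of norm $1$ and $0<\delta\le1$.

**Lemma 5.1.** *For $L>0$,*
$$\|\mathbf D(gx)\|_{\{\rho_g\le e^{-L},\ \alpha\ge\delta\}}\le Ce^{-\gamma L\delta/n}.$$

*Proof.* The region is a union of $n$ sets, one for each $j$. After relabelling the variables, it suffices to treat
$$\Omega=\{z:\ \rho_g(z)\le e^{-L},\ \ \alpha_{in}(z_i)\ge\delta\text{ for all }i<n\}.$$
Let $s=\gamma L/n$. Let $h_i$ be outer, with modulus $e^{-s}$ on $E_{in}$ and modulus $1$ elsewhere. For $A\subset\{1,\dots,n-1\}$ let $h_A=\prod_{i\in A}h_i(\zeta_i)$. On $\Omega$,
$$|h_A(z)|\ge e^{-s|A|(1-\delta)}.\tag{5.3}$$
On the other hand, (2.3) and (5.1) give
$$\|\mathbf D(h_Agx)\|_{\mathbb D^n}\le\|Q_n(h_Agx)\|_2=\|h_AQ_n(gx)\|_2\le e^{-s|A|}.\tag{5.4}$$
Expanding each $\Gamma_{h_i}$, we have
$$\frac{(\Gamma_{h_1}\otimes\dots\otimes\Gamma_{h_{n-1}}\otimes D)(gx)}{h_1(z_1)\cdots h_{n-1}(z_{n-1})}=\sum_A(-1)^{n-1-|A|}\,\frac{\mathbf D(h_Agx)}{h_A(z)}.$$
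By Proposition 4.3 with $\tau=e^{-2L}$, the left side has norm at most $Ce^{(n-1)s-\gamma L}=Ce^{-s}$ on $\Omega$. By (5.3) and (5.4), each term with $A\ne\emptyset$ has norm at most $e^{-s\delta}$ on $\Omega$. The remaining term is $\pm\mathbf D(gx)$. ∎

**Lemma 5.2.** $\|\mathbf D(Fy)\|_{\{\alpha\le\delta\}}\le C\delta$.

*Proof.* We may assume $\delta\le1/4$. If $\alpha(z)\le\delta$, then for every $j$ there is $i\ne j$ with $\alpha_{ij}(z_i)\le\delta$. Use this first with $j=1$ to obtain $i$, and then with $j=i$ to obtain $i'\ne i$. So it suffices to treat
$$\Omega=\{z:\ \alpha_{i1}(z_i)\le\delta,\ \ \alpha_{i'i}(z_{i'})\le\delta\}\qquad(i\ne1,\ i'\ne i).$$
Let $p=p(\zeta_i)$ be outer, with modulus $1$ on $E_{i1}$ and modulus $e^{-1}$ elsewhere. Define $q=q(\zeta_{i'})$ in the same way from $E_{i'i}$. On $\Omega$ we have $|p|,|q|\ge e^{-\delta}$, and so $1-|p|^2\le2\delta$ and $1-|q|^2\le2\delta$.

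For $k,l\ge0$ put
$$V_{kl}=p^kq^lFy,\qquad G_{kl}(z)=p(z_i)^{-k}q(z_{i'})^{-l}\,\mathbf DV_{kl}(z).$$
By (5.1),
$$\|Q_1V_{kl}\|_2=\|p^kQ_1V_{0l}\|_2\le e^{-k},\qquad\|Q_iV_{kl}\|_2=\|q^lQ_iV_{k0}\|_2\le e^{-l}.$$
Thus $\|QV_{kl}\|_2\le e^{-(k+l)/2}$ and $\|G_{kl}\|_\Omega\le e^{-(k+l)/4}$.

Let $\Gamma$ be the tensor product with $\Gamma_p$ in position $i$, $\Gamma_q$ in position $i'$, and $D$ in the other positions. Then
$$G_{k+1,l+1}-G_{k+1,l}-G_{k,l+1}+G_{kl}=p(z_i)^{-k-1}q(z_{i'})^{-l-1}\,\Gamma V_{kl}.$$
Lemma 4.1(b), used in both variables, gives $\|\Gamma V_{kl}\|_\Omega\le120\,\delta\,\|QV_{kl}\|_2$. So this double difference has norm at most $C\delta e^{-(k+l)/4}$ on $\Omega$. Summing over $0\le k,l<N$, we get
$$\|G_{NN}-G_{N0}-G_{0N}+G_{00}\|_\Omega\le C\delta .$$
The first three terms tend to $0$ as $N\to\infty$, and $G_{00}=\mathbf D(Fy)$. ∎

**Proof of the upper bound in Theorem B.** On each set $\{2^{-k-1}<\alpha\le2^{-k}\}$, apply Cauchy–Schwarz and the two lemmas. The set $\{\alpha=0\}$ contributes nothing, by Lemma 5.2. For $L>0$ we obtain
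$$\int_{\{\rho_g\le e^{-L}\}}|\mathbf D(gx)|\,|\mathbf D(Fy)|\,d\nu^n\le C\sum_{k\ge0}2^{-k}\exp\Big(-\frac{\gamma L}{n\,2^{k+1}}\Big)\le\frac C{1+L}.\tag{5.5}$$
Condition (S) is symmetric in $F$ and $g$, so the same bound holds over $\{\rho_F\le e^{-L}\}$.

If $\kappa=1$, the assertion follows from $\|K\|\le1$. Otherwise take any $L>0$ with $e^{-2L}>\kappa$. There is a compact set $Z\subset\mathbb D^n$ outside which $\rho_F\rho_g\le e^{-2L}$. At every point outside $Z$, either $\rho_F\le e^{-L}$ or $\rho_g\le e^{-L}$.

The map $u\mapsto\chi_Z\mathbf Du$ has a bounded kernel, so it is Hilbert–Schmidt. Hence the part of the integral (5.2) over $Z$ defines a compact operator. By (5.5), the rest defines an operator of norm at most $C/(1+L)$. Letting $L\uparrow\frac12\log(1/\kappa)$ gives
$$\|K\|_e\le\frac{C}{\log(e/\kappa)}.\qquad∎$$

The case $\kappa=0$, after scaling the symbols, is the sufficiency in Theorem A. The lower bound in Theorem B is Proposition 3.1. It remains to construct the examples.

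## 6. Examples

We use Carleson's counterexample [Ca] in the following form. Let $S(I)\subset\mathbb D$ be the Carleson box over an arc $I$. There are compactly supported positive measures $\mu$ on $\mathbb D^2$ satisfying
$$\mu(S(I)\times S(J))\le|I||J|\quad\text{for all arcs }I,J,$$
for which the norm of $\mathcal P:L^2(\mathbb T^2)\to L^2(\mu)$ is arbitrarily large.

The link between this example and little Hankel operators is known; see [FS]. We need a version that controls the supremum norm of the symbol.

**Lemma 6.1.** *For every $\varepsilon>0$ there are a trigonometric polynomial $b$ on $\mathbb T^2$ and an analytic polynomial $x$ such that*
$$\|b\|_\infty\le1,\qquad\sup\rho_b\le\varepsilon,\qquad\|x\|_2=1,\qquad\|Q(bx)\|_2\ge\tfrac16 .$$

*Proof.* The box condition implies $\sup_z\int|k_z|^2d\mu\le C$. To see this, use in each variable the standard bound
$$|k_a|^2\le C\sum_{j\ge0}4^{-j}|I_a|^{-1}\chi_{S(2^jI_a)},$$
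where $I_a$ is the arc of length $1-|a|$ nearest to $a$, and $S(\mathbb T)=\mathbb D$. After rescaling $\mu$, we may therefore assume that $\mathcal P:L^2\to L^2(\mu)$ has norm $1$ and that $\int|k_z|^2d\mu\le\varepsilon^2$ for all $z$.

The restriction of $\mathcal P$ to one of the four Fourier quadrants has norm at least $1/2$. The reflections $z_j\mapsto\bar z_j$ preserve both properties of $\mu$. So we may assume that some analytic polynomial $x$ of norm $1$ satisfies $\int|x|^2d\mu\ge1/5$. Choose a unimodular Borel function $\xi$ on $\mathbb D^2$ with $\xi x^2=|x|^2$.

For $h\in H^1(\mathbb T^2)$, subharmonicity gives $|h|\le(\mathcal P|h|^{1/2})^2$ on $\mathbb D^2$, so $\int|h|\,d\mu\le\|h\|_1$. By Hahn–Banach there is $b$ with $\|b\|_\infty\le1$ and
$$\int bh\,\zeta_1\zeta_2\,dm=\int h\,\xi\,d\mu\qquad(h\in H^1).$$
Thus for $u\in H^2$,
$$\|Q(bu)\|_2=\sup\Big\{\Big|\int uy\,\xi\,d\mu\Big|:\ y\in H^2,\ \|y\|_2=1\Big\}.$$
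Taking $u=y=x$ gives $\|Q(bx)\|_2\ge1/5$. Taking $u=k_z$ and using Cauchy–Schwarz gives $\rho_b(z)\le\varepsilon$.

Finally, replace $b$ by a Fejér mean of high order. This is an average of rotations of $b$, so it increases neither $\|b\|_\infty$ nor $\sup\rho_b$. ∎

### Optimality in Theorem B

It suffices to treat small $t$. Put $\varepsilon=t/2$ and $\delta=1/\log(1/\varepsilon)$, and take $b,x$ from Lemma 6.1. First let $n=2$.

Let $J$ be an arc with $m(J)=\delta$. Let $h$ be outer with modulus $\varepsilon$ on $J$ and modulus $1$ elsewhere, normalized by $h(0)=e^{-1}$. In one variable, let $p=P\chi_J/\|P\chi_J\|_2$. Then $\int_Jp\,dm=\|P\chi_J\|_2\ge\sqrt{\delta/2}$.

For a function $u$ on $\mathbb T$, write $u^{[M]}=u(\zeta_1^M)u(\zeta_2^M)$. Take $M$ large compared with the degrees of $b$ and $x$, and put
$$g=b\,(h\chi_{\mathbb T\setminus J})^{[M]},\qquad F=b\,\chi_J^{[M]},\qquad y=x\,p^{[M]}.$$
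On each slice one of $F,g$ vanishes, so (S) holds.

The function $\tilde g=b\,h^{[M]}$ satisfies $\|g-\tilde g\|_\infty\le\varepsilon$. By (2.2), $\rho_g\le2\varepsilon=t$ everywhere. Since $M$ is large, comparison of Fourier coefficients gives
$$\|y\|_2=1,\qquad Q(\tilde gx)=e^{-2}Q(bx),\qquad\langle Q(bx),Fy\rangle=\|Q(bx)\|_2^2\,\|P\chi_J\|_2^2 .$$
By (5.2), for small $t$,
$$\|K\|\ge|\langle Q(gx),Fy\rangle|\ge\frac{\delta}{72e^2}-\varepsilon\ge\frac{c}{\log(e/t)}.$$

For $n>2$, fix a half circle $I$. Multiply $g$ by $\prod_{j>2}\chi_I(\zeta_j)$ and $F$ by $\prod_{j>2}\chi_{\mathbb T\setminus I}(\zeta_j)$. Condition (S) and the bound $\rho_g\le t$ persist. The operator $K=-T_F^*T_g$ is tensored with $n-2$ copies of the fixed operator $T_{\chi_{\mathbb T\setminus I}}T_{\chi_I}$, which is nonzero by Lemma 3.2(b).

To turn the norm into an essential norm, compose both symbols with an infinite Blaschke product $B$ in the first variable. One of the two symbols still vanishes on almost every slice. Let $\mathcal K_B=H^2(\mathbb T)\ominus BH^2(\mathbb T)$. The map
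$$u\otimes v\mapsto(u\circ B)v$$
is a unitary from $L^2(\mathbb T)\otimes\mathcal K_B$ onto $L^2(\mathbb T)$, and it carries $H^2(\mathbb T)\otimes\mathcal K_B$ onto $H^2(\mathbb T)$. Under it, the new semicommutator becomes $K\otimes I_{\mathcal K_B}$. Its essential norm is $\|K\|$, since $\mathcal K_B$ is infinite dimensional.

Under the same unitary, $k_a$ corresponds to $k_{B(a)}$ tensored with the normalized reproducing kernel of $\mathcal K_B$ at $a$. So the new $\rho_g$ at $z$ equals the old $\rho_g$ at $(B(z_1),z_2,\dots,z_n)$. Hence $\kappa\le t$. ∎

### Proof of Theorem C

Write $\mathsf H_ux=Q(ux)$ for $x\in H^2(\mathbb T^2)$. For $k\ge1$, apply Lemma 6.1 with $\varepsilon=2^{-k}$ and multiply the symbol by $(1-\zeta_1^{2N})/2$. For large $N$ this exactly halves its little Hankel operator. We obtain trigonometric polynomials $\beta_k$ that vanish for $\zeta_1=\pm1$, and analytic polynomials $x_k$ of norm $1$, with
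$$\|\beta_k\|_\infty\le1,\qquad\rho_{\beta_k}\le2^{-k},\qquad\|\mathsf H_{\beta_k}x_k\|_2\ge\tfrac1{12}.$$
Let $d_k$ bound the degree of $\beta_k$ in each variable.

For $0<r<1$, the unitary $U_ru=(u\circ\varphi_{(r,r)})k_{(r,r)}$ commutes with $P_1$ and $P_2$. Put
$$b_k=\beta_k\circ\varphi_{(r_k,r_k)},\qquad y_k=U_{r_k}x_k .$$
Then $\mathsf H_{b_k}$ has finite rank and $\|\mathsf H_{b_k}y_k\|_2\ge1/12$. The function $b_k$ is continuous and vanishes on $\{\zeta_1=1\}$. As $r_k\to1$ with $k$ fixed, $b_k\to0$ uniformly outside any neighbourhood of that set, and $\|y_k\|_1\to0$. We can therefore choose $r_1,r_2,\dots$ inductively so that:

- the sets $\{|b_k|>2^{-k}\}$ are pairwise disjoint;
- $\|\mathsf H_{b_l}y_k\|_2\le2^{-k-l}$ whenever $k\ne l$;
- $\|y_k\|_1\le2^{-k}$ and $d_k(1-r_k)\le2^{-k}$.

Then $b=\sum_kb_k$ converges boundedly, with $|b|\le2$. The unit vectors $y_k$ tend weakly to zero, while $\|\mathsf H_by_k\|_2\ge1/12-2^{-k}$. So $\mathsf H_b$ is not compact.

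Each $\rho_{b_k}$ is at most $2^{-k}$. It also tends to $0$ at $\partial\mathbb D^2$, because $\mathsf H_{b_k}$ has finite rank and $k_z\to0$ weakly. Hence $\rho_b\le\sum_k\rho_{b_k}$ tends to $0$ at $\partial\mathbb D^2$.

Let $\theta=\prod_k\varphi_{r_k}^{d_k}$, which is a convergent Blaschke product. Then $\theta(\zeta_j)b$ is analytic in $\zeta_j$ for $j=1,2$. Put $c=(\theta(\zeta_1)+\theta(\zeta_2))\,b$. For $x\in H^2$,
$$Q_1(cx)=\theta(\zeta_2)Q_1(bx),\qquad Q_2(cx)=\theta(\zeta_1)Q_2(bx),\qquad Q(cx)=0 .$$
Since $|\theta|=1$ almost everywhere, the first two identities give assertion 1. The third gives $\rho_c\equiv0$, which completes assertion 2. Finally, (1.1) and $I-P=Q_1+Q_2-Q$ give
$$K_{\bar b,b}-K_{\bar c,c}=-\mathsf H_b^*\mathsf H_b ,$$
which is not compact. ∎
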